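# Nonlinear modal analysis of nonconservative systems: A periodic motion concept for strong damping and internal resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended periodic motion concept (EPMC) defines nonlinear modes of damped systems by means of negative mass-proportional damping. It is restricted to isolated or weakly damped modes. In this paper, the artificial term is applied to the fundamental harmonic only. It is proved that the resulting modes of strictly dissipative single-well systems exist at every amplitude, whatever the damping level and the internal resonances. If the linearization has modal damping, every linear mode continues to all amplitudes. Non-smooth springs and elastic Coulomb friction are covered. Each modal motion is an exact harmonically forced response. For weakly nonlinear systems in 1:n internal resonance, the modes reproduce forced phase resonances, their stability, and self-excited limit cycles with asymptotically vanishing error. Closed-form examples show that the EPMC can have no mode at all, and that its error can be of order one for arbitrarily weak damping.

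## 1. Introduction

Nonlinear modes describe how the frequency, damping and shape of a vibration depend on its amplitude. They are commonly defined either as (a) periodic motions [1] or (b) invariant manifolds [2]. Definition (b) has a rigorous local theory for damped systems, which needs smoothness and non-resonance conditions [3].

Definition (a) was carried over to damped systems by Krack [4], who compensated the dissipation by negative mass-proportional damping. The resulting EPMC applies to non-smooth forces. It was validated numerically, and was stated to be limited to isolated or weakly damped modes. A recent overview [5] estimates the effect of the artificial term under non-resonance conditions and names resonant modal interactions as the main restriction.

Several related methods have been developed. Sun et al. [6] link EPMC modes to forced resonances by an energy balance. Porter and Brake [7] note the breakdown of the EPMC at internal resonance and supplement it with the tracking of forced superharmonic resonances. Volvert and Kerschen [8] define phase resonance nonlinear modes by feeding back one harmonic of the velocity at the drive point. Their modes are exact forced responses, but they belong to one particular load.

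Existence theory is less developed. Cenedese and Haller [9] treat weak damping near a given conservative orbit. Breunung and Haller [10] prove the existence of periodic responses to a prescribed force, which need not be resonant. Global Hopf bifurcation theory [11] allows a branch to stop at finite amplitude, for instance because its period diverges.

The purpose of this article is to establish a load-independent periodic motion concept that exists globally and remains accurate at internal resonance. The definition in Section 2 combines the mass-proportional term of [4] with the harmonic filter of [8]. No priority is claimed for the filter itself. (Alternative artificial terms are also discussed in Appendix A.8 of [5], which was not available for comparison.) The contributions are the existence theorem in Section 3 and the accuracy theorem in Section 4. The former also yields the global existence of the primary phase resonance modes of [8]. Section 5 shows that both theorems are false for the EPMC.

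## 2. Restriction of the artificial term to the fundamental harmonic

### 2.1. Broadband vs. fundamental-harmonic excitation

Consider a system with $N$ coordinates,

$$M\ddot u+f[u]=0, \tag{1}$$

where $f$ may depend on displacement, velocity and, through friction, on the history. Mass-normalized coordinates are used, so that $M=I$.

A periodic motion of frequency $\omega$ is written as $u=\Re\sum_{n\ge0}\hat u_n\mathrm e^{\mathrm in\tau}$ with $\tau=\omega t$. A prime denotes $\mathrm d/\mathrm d\tau$, $\langle\cdot\rangle$ the mean over a period, and $\|u\|=\langle|u|^2\rangle^{1/2}$. The EPMC seeks periodic solutions of

$$\ddot u+f[u]=\xi\dot u. \tag{2}$$

The right-hand side supplies energy to every harmonic. If a higher harmonic is in resonance with another mode, that mode loses part or all of its damping. Harmonic forcing has no such effect.

### 2.2. Definition of nonlinear modes

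Let $S$ be a real orthogonal projector of rank $m\geq1$, and let $Pu=\Re\{S\hat u_1\mathrm e^{\mathrm i\tau}\}$. A *modal motion* is a periodic solution $(u,\omega,\xi)$ of

$$\ddot u+f[u]=p,\qquad p=\xi P\dot u,\qquad S\hat u_1\neq0. \tag{3}$$

Motions that differ by a time shift are identified.

*A nonlinear mode is a connected family of modal motions with $S=I$. Its damping ratio is $D=\xi/(2\omega)$. Its stability is that of $u$ as a response to the prescribed force $p(t)$.*

The choice $S=ee^{\mathrm T}/|e|^2$ gives instead the phase resonances under a load of shape $e$, as in [8]. Both cases are treated together.

The force $p$ is harmonic, with complex amplitude $\hat p=\mathrm i\xi\omega S\hat u_1$. Hence $\Re\{\hat u_1^{\mathrm H}\hat p\}=0$ and $\langle p\cdot u\rangle=0$. Every modal motion therefore satisfies

$$\langle f\rangle=0,\quad \langle f\cdot\dot u\rangle=\langle p\cdot\dot u\rangle=\tfrac12\xi\omega^2|S\hat u_1|^2,\quad \langle f\cdot u\rangle=\|\dot u\|^2,\quad |\hat p|\le2\langle|f|\rangle. \tag{4}$$

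The last relation follows from $\hat f_1=\omega^2\hat u_1+\hat p$, which gives $|\hat f_1|^2=\omega^4|\hat u_1|^2+|\hat p|^2$.

For a conservative system, Eq. (4) yields $\xi=0$, and the classical definition is recovered. For $S=I$ and $f=Ku+C\dot u$ with symmetric positive definite $K$ and $C$, the motions are harmonic and

$$\left[K-\omega^2I+\mathrm i\omega(C-\xi I)\right]\hat u_1=0. \tag{5}$$

This is also the linear eigenproblem of the EPMC. Its solutions are called linear modes.

### 2.3. Comparison to forced response

By construction, a modal motion is an exact response of the unmodified system to a harmonic force. If the nonlinearity is localized, this carries over to other loads.

**Proposition 1.** *Let $f=Ku+C\dot u+Wg[W^{\mathrm T}u]$ with $K,C$ as above, and set $H=(K-\omega^2I+\mathrm i\omega C)^{-1}$. If $u$ is a modal motion and $W^{\mathrm T}H\hat e=W^{\mathrm T}H\hat p$, then*

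$$u+\Re\{H(\hat e-\hat p)\mathrm e^{\mathrm i\tau}\}$$

*is a periodic response to $\Re\{\hat e\,\mathrm e^{\mathrm i\tau}\}$. It has the same nonlinear forces and the same stability.*

*Proof.* The added term is the linear response to the difference of the two forces, and $W^{\mathrm T}$ annihilates it. Adding it thus maps all solutions of one forced problem onto those of the other and preserves their differences. ∎

For a single nonlinear element, any load shape $e$ with $W^{\mathrm T}He\ne0$ meets the condition after a choice of level and phase.

### 2.4. Computational procedure

For $S=I$, the Harmonic Balance equations are

$$-(n^2\omega^2+\mathrm i\xi\omega\,\delta_{n1})\hat u_n+\hat f_n=0,$$

with the amplitude and phase normalization of [4]. An EPMC code is converted by deleting the term with $\xi$ for $n\ge2$. The number of unknowns is unchanged.

## 3. Existence at every amplitude

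### 3.1. Assumptions and result

Let $A(u,v)$ be continuous, positively homogeneous of degree one and positive away from the origin, for example a norm. The amplitude of a motion is $\rho=\max_tA(u,\dot u)$. Two classes of forces are considered on $\mathcal D_R=\{A\le R\}$, with $V(0)=0$ in both.

**(H1) Forces without memory.** Here $f=\nabla V(u)+g(u,\dot u)$, where $\nabla V$ and $g$ are continuous and $g(u,0)=0$. On $\mathcal D_R$,

$$u\cdot\nabla V(u)>0\ \text{ for }u\ne0,\qquad v\cdot g(u,v)>0\ \text{ for }v\neq0 .$$

**(H2) Elastic Coulomb friction.** Here $f=\nabla V(u)+C\dot u+Z$, where $Z=\sum_lw_lz_l[w_l\cdot u]$ is a finite sum of friction elements. The matrix $C$ is symmetric positive definite, $V\in C^3$, $\nabla V(0)=0$, and $\nabla^2V$ is positive definite on $\mathcal D_R$.

A friction element with input $x$, stiffness $k_{\mathrm t}$ and limit force $\mu$ obeys $|z|\le\mu$. It has $\dot z=k_{\mathrm t}\dot x$ while $|z|<\mu$. Almost everywhere on $|z|=\mu$, it has $\dot z=0$ and $z\dot x\geq0$.

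If the range of a periodic input is at least $2\mu/k_{\mathrm t}$, the periodic force is unique and is reached within one period. Otherwise its static part is undetermined, and $z=k_{\mathrm t}(x-x_{\mathrm{mid}})$ is selected, where $x_{\mathrm{mid}}=(\max x+\min x)/2$.

This periodic force commutes with time shifts, and $|z|\le k_{\mathrm t}(\max x-\min x)/2$. It is also Lipschitz continuous in $x$ in the maximum norm. Indeed, it is the second period of the output started from $k_{\mathrm t}(x(0)-x_{\mathrm{mid}})$ clipped to $[-\mu,\mu]$, and the output is Lipschitz in input and initial value [12].

**Theorem 1.** *Assume (H1) or (H2).*

*(i) For every $r\in(0,R]$, the modal motions of amplitude $r$ form a nonempty compact set of total fixed point index $m$, and they have $\xi>0$. For every $r_0\in(0,R)$, some connected family contains all amplitudes in $[r_0,R]$.*

*(ii) Let $S=I$. Suppose that $f$, with friction elements stuck, has a linearization $Ku+C\dot u$ at the origin, with $K,C$ symmetric positive definite. Then at least one linear mode continues to amplitude $R$. If $KC=CK$, every linear mode does.*

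Continuation means that the linear mode is joined to amplitude $R$ by a connected set of points $(\rho,u/\rho,\omega)$, in which linear modes represent $\rho=0$. If the assumptions hold for all $R$, the families in (ii) contain all amplitudes.

The index is constructed in Section 3.3. It gives at least $m$ distinct motions whenever each has index $\pm1$. No smallness, growth or non-resonance condition is imposed.

### 3.2. Compactness

Define the scaled and deformed forces

$$f_{r,s}[u]=(1-s)\,f[ru]/r+s\,(u+\dot u),\qquad s\in[0,1],\quad r\in[r_0,R]. \tag{6}$$

Modal motions of $f$ with amplitude $r$ are $r$ times those of $f_{r,0}$ with amplitude one. In case (ii), take $r_0=0$ and define $f_{0,s}$ as the limit, in which the friction elements stick.

Each $f_{r,s}$ satisfies the same hypothesis as $f$, now on $\mathcal D_1$. Under (H1), $\nabla V$ and $g$ vary continuously with $(r,s)$, uniformly on $\mathcal D_1$. Under (H2), all bounds are uniform in $(r,s)$.

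**Lemma 1.** *The set of $(r,s,u,\omega)$ for which $u$ is a modal motion of $f_{r,s}$ with $\rho=1$ is compact, with $u(\tau)$ measured in $C^1$. In particular, $\omega$ and $|S\hat u_1|$ are bounded away from zero.*

*Proof.* Take a sequence of such motions along which $(r,s)$ converges. The sequence index is omitted, and subsequences are taken as needed. There is a uniform bound $|f|\le F$. By Eq. (4), $|\hat p|\le2F$, and so $|\ddot u|\le3F$. Moreover,

$$\langle f\cdot\dot u\rangle=-\langle\dot p\cdot u\rangle=O(\omega). \tag{7}$$

*Step 1: $\omega\to\infty$ is impossible.* Since $\dot u$ has zero mean, $|\dot u|\le6\pi F/\omega\to0$. Thus $u$ tends to a constant $u_*$, and $g$ or $Z$ tends to zero. From $\langle f\rangle=0$ one obtains $\nabla V(u_*)=0$. Under either hypothesis this implies $u_*=0$, contradicting $\rho=1$.

*Step 2: $\omega\to0$ is impossible under (H1).* By Eq. (7), $\langle\dot u\cdot g\rangle\to0$. For each $\beta>0$, the nonnegative function $v\cdot g$ has a uniform positive lower bound on $\mathcal D_1\cap\{|v|\ge\beta\}$. The fraction of time spent there tends to zero. Hence $\|\dot u\|\to0$ and $\langle|g|\rangle\to0$.

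The third relation in Eq. (4) now gives $\langle u\cdot\nabla V\rangle\to0$, and the same reasoning gives $\|u\|\to0$. Consequently $\langle|f|\rangle\to0$ and $\hat p\to0$. Also, the energy $E=\frac12|\dot u|^2+V$ satisfies $\min_tE\to0$.

It remains to exclude short bursts of large amplitude. Along the motion,

$$\frac{\mathrm d}{\mathrm dt}(E-p\cdot u)=-\dot u\cdot g-\dot p\cdot u\le\omega|\hat p||u| .$$

Integration over at most one period yields

$$\max E\le\min E+(2+2\pi)|\hat p|\max|u|\to0.$$

But $V(u)=\int_0^1u\cdot\nabla V(\theta u)\,\mathrm d\theta>0$ for $u\neq0$. So $E$ has a uniform positive lower bound on $\{A=1\}$, contradicting $\rho=1$.

*Step 3: $\omega\to0$ is impossible under (H2).* Let $c,\kappa>0$ be lower bounds for the eigenvalues of $C$ and $\nabla^2V$, and let $\bar k\geq\sum_lk_{\mathrm t,l}|w_l|^2$. The friction law gives

$$|\dot Z|\le\bar k|\dot u|,\qquad \dot Z\cdot\dot u\ge0,\qquad \langle Z\cdot\dot u\rangle\ge0.$$

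It also gives the second-order energy inequality (cf. [12])

$$\int_{t_1}^{t_2}\dot Z\cdot\ddot u\,\mathrm dt\ge-\tfrac12\bar k|\dot u(t_1)|^2,\qquad\langle\dot Z\cdot\ddot u\rangle\ge0. \tag{8}$$

To verify it, note that $\dot z\ddot x=\frac12k_{\mathrm t}\,\mathrm d(\dot x^2)/\mathrm dt$ where $|z|<\mu$, and $\dot z\ddot x=0$ almost everywhere else. Every maximal interval with $|z|<\mu$ begins with $\dot x=0$. For if it begins at $z=\mu$, then $\dot x\le0$ there, and $\dot x<0$ would force $z>\mu$ just before. The case $z=-\mu$ is symmetric. Thus only an interval cut off at $t_1$ can contribute negatively. The mean inequality follows on letting $t_2\to\infty$.

Since $\ddot u$ is Lipschitz, Eq. (3) can be differentiated almost everywhere. Multiplication by $\ddot u$ and by $\dot u$ gives

$$\frac{\mathrm d}{\mathrm dt}\left[\tfrac12|\ddot u|^2+\tfrac12\dot u\cdot\nabla^2V\dot u\right]+\ddot u\cdot C\ddot u+\dot Z\cdot\ddot u=\dot p\cdot\ddot u+\tfrac12\nabla^3V(\dot u,\dot u,\dot u), \tag{9}$$

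$$\frac{\mathrm d}{\mathrm dt}\left[\dot u\cdot\ddot u+\tfrac12\dot u\cdot C\dot u\right]-|\ddot u|^2+\dot u\cdot\nabla^2V\dot u+\dot Z\cdot\dot u=\dot p\cdot\dot u. \tag{10}$$

Because $\langle\dot p\cdot\dot u\rangle=\omega^2\langle p\cdot u\rangle=0$, the mean of Eq. (10) yields $\kappa\|\dot u\|^2\le\|\ddot u\|^2\le\Lambda\|\dot u\|^2$ for a constant $\Lambda$. By Eq. (7), $c\|\dot u\|^2=O(\omega)$. Hence $\Phi=|\dot u|^2+|\ddot u|^2$ satisfies $\min\Phi\to0$.

Next it is shown that $\max\Phi\to0$. Add a small fixed positive multiple of Eq. (10) to Eq. (9), so that the combined bracket is comparable to $\Phi$. Integrate, using Eq. (8), $|\dot p|\le2F\omega$ and Young's inequality. With uniform constants $\gamma>0$ and $\Gamma\ge1$, this gives

$$\Phi(t_2)\le\Gamma\Phi(t_1)+\int_{t_1}^{t_2}\left(\Gamma\Phi^{3/2}+\Gamma\omega^2-\gamma\Phi\right)\mathrm dt .$$

Fix any $\beta>0$ with $\Gamma\sqrt{2\Gamma\beta}\le\gamma/2$. Eventually $\min\Phi<\beta$ and $\Gamma\omega^2\le\gamma\beta/2$. If the periodic function $\Phi$ reached $2\Gamma\beta$, it would pass from $\beta$ to $2\Gamma\beta$ on some interval while staying between these values. The integrand is nonpositive there, so $2\Gamma\beta\le\Gamma\beta$, which is false. Thus $\max\Phi\to0$.

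Finally, Wirtinger's inequality $\|u-\langle u\rangle\|\le\|\dot u\|/\omega$ gives

$$\langle\dot p\cdot\ddot u\rangle=\omega^2\langle p\cdot\dot u\rangle=\omega^2\left\langle\dot u\cdot C\dot u-\dot Z\cdot(u-\langle u\rangle)\right\rangle\le(\omega^2|C|+\omega\bar k)\|\dot u\|^2 .$$

Take the mean of Eq. (9) and divide by $\|\dot u\|^2>0$. The result is the contradiction

$$c\kappa\le\omega^2|C|+\omega\bar k+O(\max|\dot u|)\to0 .$$

*Step 4: passage to the limit.* Now $\omega$ tends to a positive number. By the Arzelà–Ascoli theorem, $u$ converges in $C^1$. The limit has $\rho=1$ and solves $\ddot u+f=p$, with a harmonic force in the range of $S$.

If $S\hat u_1=0$ in the limit, then $\langle f\cdot\dot u\rangle=\langle p\cdot\dot u\rangle=0$. Strict dissipation gives $\dot u\equiv0$, and $\langle f\rangle=0$ gives $u\equiv0$, contradicting $\rho=1$. Therefore $S\hat u_1\ne0$, $\xi$ converges, and the limit is a modal motion. ∎

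### 3.3. Proof of Theorem 1

The fixed point index of Granas [13] is used. It is defined for locally compact maps of metric absolute neighborhood retracts, such as metrizable Banach manifolds, when the fixed point set is compact. The following properties are needed:

- It is additive, and it is invariant under locally compact homotopies with compact fixed point set.
- It is unchanged by restriction to a closed submanifold that contains the image of the map.
- It equals $\operatorname{sign}\det(I-\mathrm DT)$ at a regular fixed point in finite dimensions.
- For the identity of a closed manifold, it equals the Euler characteristic.

Counting modes through a projective space goes back to work on Hamiltonian systems [14]. The continuation argument follows [15].

**Fixed point formulation.** Let $Y$ be the set of pairs $(u,\omega)$, modulo time shifts, where $u\in C^1$ is $2\pi$-periodic, $q:=S\hat u_1\ne0$ and $\omega>0$. The shifts are isometries, and the phase conditions $\psi^{\mathrm H}q>0$, for fixed vectors $\psi$, provide charts. Hence $Y$ is a metrizable topological Banach manifold.

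For the force (6), put

$$Q=I-P,\qquad d=S\hat f_1,\qquad \lambda=q^{\mathrm H}d/|q|^2,\qquad L_\omega u=\omega^2u''+\omega u'+u.$$

The operator $L_\omega$ is invertible from periodic $C^2$ to periodic $C^0$ functions and commutes with $Q$. Define $T_{r,s}(u,\omega)=(u^+,\omega^+)$ by

$$Qu^+=L_\omega^{-1}Q(u+\omega u'-f),\qquad q^+=\frac{q-(d-\lambda q)}{\rho},\qquad\omega^+=\omega\,\mathrm e^{\Re\lambda-\omega^2}. \tag{11}$$

This map commutes with shifts, and $q^{\mathrm H}q^+=|q|^2/\rho>0$. It therefore acts on $Y$. It is continuous and locally compact, jointly with the parameters, because $C^2$ embeds compactly in $C^1$.

At a fixed point in $Y$, $u^+$ is a shift of $u$. The shift is zero since $q^{\mathrm H}q^+>0$. It follows that

$$\rho=1,\qquad d=\lambda q,\qquad \Re\lambda=\omega^2,\qquad Q(\omega^2u''+f)=0.$$

These conditions are equivalent to Eq. (3) at amplitude one, with $\xi=\Im\lambda/\omega$. By Lemma 1, the total index is defined and independent of $(r,s)$.

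**Total index.** For $s=1$, one has $Qu^+=0$ and $d=(1+\mathrm i\omega)q$. The image lies in $Y_0=\{Qu=0\}\cong\mathbb{CP}^{m-1}\times(0,\infty)^2$. On $Y_0$ the map reads

$$([q],|q|,\omega)\mapsto\left([q],\ \alpha([q],\omega),\ \omega\,\mathrm e^{1-\omega^2}\right),$$

where $\alpha=|q|/\rho$ does not depend on $|q|$.

Raise the last two components of the image to the power $1-\theta$, with $\theta\in[0,1]$. Fixed points satisfy $\theta\ln\omega=(1-\theta)(1-\omega^2)$. Thus $\omega=1$ and $|q|=\alpha([q],1)^{1-\theta}$, which is a compact set. At $\theta=1$, the map retracts $Y_0$ onto $\mathbb{CP}^{m-1}$. The total index is therefore the Euler characteristic of $\mathbb{CP}^{m-1}$, which is $m$.

**Continuation.** Let $\Sigma$ be the compact set of fixed points for $s=0$ and $r\in[r_0,R]$. Suppose a closed subset of its slice $r=r_0$ is not joined to the slice $r=R$ by a connected subset of $\Sigma$. By the separation lemma for compact metric spaces (see [15]), it then lies in an open and closed part $\Sigma'\subset\Sigma$ that misses $r=R$. By homotopy invariance,

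$$\text{the slice }r=r_0\text{ of }\Sigma'\text{ has index zero.} \tag{12}$$

Applied to the whole slice, this contradicts $m\neq0$. Since $\xi>0$ follows from Eq. (4), part (i) and the first claim of (ii) are proved.

**Indices of the linear modes.** Let $r=s=0$ and $S=I$. In the first formula of Eq. (11) only, replace $f$ by $f_{0,\theta}$, with $\theta\in[0,1]$. For each $\theta$, the corresponding fixed point equation is equivalent to $Qu=0$. Indeed, positive damping eliminates the harmonics $n\ge2$. The friction forces then have zero mean, and positive stiffness eliminates the static part.

The fixed points are thus unchanged, and at $\theta=1$ the map can be restricted to $Y_0$. The component $\alpha$ is deformed to one as before.

If $KC=CK$, use modal coordinates with frequencies $\omega_k$ and damping coefficients $c_k$. Then $d_k=\lambda_kq_k$ with $\lambda_k=\omega_k^2+\mathrm i\omega c_k$. Near mode $j$, use the chart $\chi_k=q_k/q_j$, $k\neq j$. Since $\lambda=\lambda_j+O(|\chi|^2)$,

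$$\chi_k^+=(1-\lambda_k+\lambda_j)\chi_k+O(|\chi|^3),\qquad\omega^+=\omega\,\mathrm e^{\omega_j^2-\omega^2}+O(|\chi|^2).$$

At $\chi=0$ and $\omega=\omega_j$, the real determinant is

$$\det(I-\mathrm DT)=2\omega_j^2\prod_{k\ne j}|\lambda_k-\lambda_j|^2 .$$

The index is $+1$ if the pair $(\omega_j,c_j)$ is not repeated. If it occurs $\ell$ times, the corresponding modes form a connected set $\mathbb{CP}^{\ell-1}$. A small change of the $c_k$ splits this set into $\ell$ regular modes, so its index is $\ell$.

Every nonempty open and closed part of the slice $r=0$ thus has positive index. Statement (12) is therefore impossible for any linear mode, which completes the proof. ∎

Regular fixed points and their indices persist under perturbation, and Eq. (5) confines $\omega^2$ between the extreme eigenvalues of $K$. For distinct natural frequencies, the last claim of (ii) hence extends to every sufficiently light positive definite $C$, modal or not.

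## 4. Accuracy at internal resonance

Consider the weakly nonlinear system

$$f=Ku+\varepsilon h[u],\qquad K=\operatorname{diag}(\omega_k^2),\qquad \omega_1=1,\qquad 0<\omega_k\ne1\ \text{ for }k>1.$$

Any number of the $\omega_k$ may be integers. The term $h$ contains damping, detuning and nonlinear forces. It is assumed Lipschitz on bounded sets as a map of $(u,\omega,\varepsilon)$, with $u\in C^1$, into $C^0$. This includes friction elements.

Three problems of the form

$$\ddot u+Ku+\varepsilon h[u]=\xi B\dot u \tag{13}$$

are compared. Here $P$ is taken with $S=I$, and $\varphi=(1,0,\dots,0)^{\mathrm T}$.

- **Nonlinear mode:** $B=P$.
- **Forced phase resonance:** $B=ee^{\mathrm T}P$, for any fixed real load shape with $e\cdot\varphi=1$.
- **Self-excitation:** $B=\varphi\varphi^{\mathrm T}$, which is negative damping of the first mode acting on all harmonics.

Prescribe $\varphi\cdot\hat u_1=a>0$, and write $\omega^2=1+\varepsilon\sigma$ and $\xi=\varepsilon\eta$. Let $\Pi$ be the orthogonal projector onto the $2\pi$-periodic solutions of $y''+Ky=0$. Then $y=\Pi u=a\varphi\cos\tau+y_\perp$, where $y_\perp$ collects the resonant higher harmonics. With $\zeta=(y_\perp,\sigma,\eta)$, define

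$$G(\zeta)=\sigma y''+\Pi h[y]+\eta a\varphi\sin\tau, \tag{14}$$

where $h$ is evaluated at $\omega=1$ and $\varepsilon=0$. The system $G=0$ has as many equations as unknowns.

**Theorem 2.** *(i) For each of the three problems, solutions with $(u,\sigma,\eta)$ bounded as $\varepsilon\to0$ satisfy $u-y=O(\varepsilon)$ and $G(\zeta)=O(\varepsilon)$. Motions are measured in $C^2$.*

*(ii) Let $\zeta_*$ be a zero of $G$ at which $G$ has an invertible derivative. For small $\varepsilon$, each problem has a solution with $(u,\sigma,\eta)=(y_*,\sigma_*,\eta_*)+O(\varepsilon)$. All its solutions in a fixed neighborhood obey this estimate. The three motions thus agree to $O(\varepsilon)$, and their values of $\omega$ and $\xi$ agree to $O(\varepsilon^2)$.*

*(iii) If, in addition, $h$ is a $C^2$ function of $(u,\dot u,\varepsilon)$, the sets of Floquet multipliers of the mode and of the forced response lie within $O(\varepsilon^{1+1/(2N)})$ of each other.*

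Damping moves the multipliers by an amount of order $\varepsilon$. By (iii), any stability or instability with a margin of that order is predicted correctly.

*Proof.* Write $u=y+\tilde y$. Equation (13) is equivalent to

$$\tilde y''+K\tilde y=-\varepsilon(I-\Pi)\mathcal R,\qquad\Pi\mathcal R=0,\qquad\text{where }\ \mathcal R=\sigma u''+h[u]-\eta\omega Bu'.$$

On the kernel of $\Pi$, the operator $\mathrm d^2/\mathrm d\tau^2+K$ has a bounded inverse from $C^0$ to $C^2$. Hence $\tilde y=O(\varepsilon)$ for bounded solutions.

Since $y_\perp$ has neither a fundamental harmonic nor a component along $\varphi$, all three choices of $B$ give $\Pi By'=-a\varphi\sin\tau$. For the forced problem, this uses $\Pi(e\sin\tau)=\varphi\sin\tau$. Thus $\Pi\mathcal R=G(\zeta)+O(\varepsilon)$, which proves (i).

For small $\varepsilon$, the first equation is a contraction in $\tilde y$ on a fixed ball, and its solution is continuous in $\zeta$. The remaining equation is $G(\zeta)+O(\varepsilon)=0$ with a continuous remainder. On a small ball about $\zeta_*$, $G$ has Brouwer degree $\pm1$, and $|G(\zeta)|\ge\gamma|\zeta-\zeta_*|$ for some $\gamma>0$. The degree gives existence, and the inequality gives the estimate. This proves (ii).

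For (iii), write the variational equation in the variables $(K^{1/2}\delta u,\delta\dot u)$ and the time $\tau$. Its matrix is $\omega^{-1}J+O(\varepsilon)$ with $J$ constant and skew-symmetric, and it does not contain the prescribed force. By (ii), the matrices of the two problems differ by $O(\varepsilon^2)$. So do their monodromy matrices, and both are within $O(\varepsilon)$ of the orthogonal matrix $\mathrm e^{2\pi J}$.

The remaining argument is that of Henrici [16]. Let $U$ be an upper triangular Schur form of one monodromy matrix. Since $U^{\mathrm H}=U^{-1}+O(\varepsilon)$ and $U^{-1}$ is upper triangular, the off-diagonal part of $U$ is $O(\varepsilon)$. Let $\nu$ be a multiplier of the other problem, at distance $\Delta>0$ from the spectrum of $U$. The finite Neumann series gives

$$1\le O(\varepsilon^2)\,|(\nu I-U)^{-1}|\le\sum_{l=0}^{2N-1}O(\varepsilon^{l+2})\,\Delta^{-l-1}.$$

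Therefore $\Delta^{l+1}=O(\varepsilon^{l+2})$ for some $l\le2N-1$. Exchanging the two problems completes the proof. ∎

For the EPMC, $B=I$. The proofs of (i) and (ii) then apply with the different function $G(\zeta)-\eta y_\perp'$. The additional term is of leading order whenever a resonant higher harmonic participates and $\eta\neq0$.

## 5. Analytical examples

### 5.1. Oscillator with a bilinear damper

Consider $\ddot u+c(\dot u)\dot u+u=0$, where $c=c_+>0$ for $\dot u>0$ and $c=c_->0$ otherwise. Hypothesis (H1) holds, so the proposed mode exists at every amplitude.

In contrast, *the EPMC has no mode at any amplitude if $|c_+-c_-|\ge4$.* A nonconstant periodic solution of Eq. (2) has a maximal interval on which $v=\dot u>0$. There, $v$ solves

$$\ddot v+(c_+-\xi)\dot v+v=0$$

and vanishes at both ends. This requires $|c_+-\xi|<2$. Likewise $|c_--\xi|<2$, so that $|c_+-c_-|<4$.

### 5.2. Two-springs system with viscous damping

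The two-springs system of [4] is tuned to $\omega_1=1$ and $\omega_2=2$. Its displacements are scaled by $\varepsilon$, and both modes are given the damping ratio $\varepsilon c/2$ with $c>0$. Then

$$h_1=c\dot u_1+\tfrac12(3u_1^2+u_2^2)+4u_1u_2+O(\varepsilon),$$
$$h_2=2c\dot u_2+2(3u_2^2+u_1^2)+u_1u_2+O(\varepsilon).$$

**Modal characteristics.** With $y_1=a\cos\tau$ and $y_2=\Re\{b\,\mathrm e^{2\mathrm i\tau}\}$, the reduced equations are

$$2b=\sigma+\mathrm i(\eta-c),\qquad\left[-4\sigma+2\mathrm i(2c-\vartheta\eta)\right]b+a^2=0. \tag{15}$$

Here $\vartheta=1$ for the EPMC. For the three problems of Theorem 2, $\vartheta=0$, which gives the classical equations of forced 1:2 resonance [17] at phase quadrature. Eliminating $b$ yields

$$2\sigma^2+(2c-\vartheta\eta)(\eta-c)=a^2,\qquad\sigma\left[4c-(2+\vartheta)\eta\right]=0 .$$

All solutions are listed below.

| Branch | Proposed mode, forced resonance, limit cycle | EPMC |
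|---|---|---|
| $\sigma=0$ | $\eta=c+a^2/(2c)$, for all $a$ | $(2c-\eta)(\eta-c)=a^2$, only for $a\le c/2$ |
| $\sigma\ne0$ | $\eta=2c$, $\ 2\sigma^2=a^2-2c^2$ | $\eta=4c/3$, $\ 2\sigma^2=a^2-2c^2/9$ |

For $\sigma\ne0$, the Jacobian determinant with respect to $(\sigma,\eta)$ is $-4(2+\vartheta)\sigma^2$. For $\sigma=\vartheta=0$, it is $2a^2-4c^2$. Theorem 2(ii) therefore applies for all $a\ne\sqrt2c$.

The true backbone branches at $a=\sqrt2c$. The EPMC places this bifurcation at one third of that amplitude. For $c/2<a<\sqrt2c$, it predicts two detuned resonances and misses the actual one at $\sigma=0$.

**Forced response.** This error cannot be repaired by assigning another force level to the EPMC motion. Take any bounded periodic response with $\omega=1+O(\varepsilon)$ to a harmonic force of order $\varepsilon$, of any shape and phase. In the limit it satisfies the second of Eqs. (15) with $\vartheta=0$, and hence $|b|\le a^2/(4c)$.

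The detuned EPMC branches have $|b|=a/\sqrt8$. At $a=c/\sqrt2$, this is twice the largest value that such a response can have. The discrepancy persists as $\varepsilon\to0$.

### 5.3. Friction-damped rod

Consider any finite element model of the friction-damped rod of [4], with arbitrarily small positive modal damping of the stuck configuration added. In the sliding limit, the frequencies of the continuous rod are in the ratio $1:3:5:\dots$, so internal resonances are inherent. Nevertheless (H2) holds for all $R$, and every linear mode continues to all amplitudes.

There is a single friction element, with distribution vector $w$. A tip load has the same shape, and

$$\Im\{w^{\mathrm T}Hw\}=-\omega(Hw)^{\mathrm H}C(Hw)<0.$$

Proposition 1 therefore always applies. Every modal motion yields an exact response to a harmonic tip force, with identical tip motion, friction force and stability. No small parameter is involved.

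## 6. Conclusions

The periodic motion concept was analyzed with its artificial damping restricted to the fundamental harmonic. It remains consistent with the conservative and the linear case, and it requires no additional unknowns. The modes were proved to exist at every amplitude, for any positive damping level and any internal resonance. They are exact forced responses, and they are asymptotically correct at 1:n internal resonance for every load that drives the mode. The EPMC was shown to lack both global existence and this accuracy.

Some limitations remain. Theorem 1 needs strictly positive damping and a single potential well in the region considered, and its families need not be smooth curves. Theorem 2 concerns weak nonlinearity and describes phase resonances rather than entire response curves. It excludes 1:1 resonance, where the resonant shape depends on the load even in the linear case. Finally, if the physical self-excitation is itself mass-proportional, the EPMC is exact and remains the natural choice.

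## References

[1] R. M. Rosenberg, Normal modes of nonlinear dual-mode systems, J. Appl. Mech. 27 (1960) 263–268.

[2] S. W. Shaw, C. Pierre, Normal modes for non-linear vibratory systems, J. Sound Vib. 164 (1993) 85–124.

[3] G. Haller, S. Ponsioen, Nonlinear normal modes and spectral submanifolds: existence, uniqueness and use in model reduction, Nonlinear Dyn. 86 (2016) 1493–1534.

[4] M. Krack, Nonlinear modal analysis of nonconservative systems: Extension of the periodic motion concept, Comput. Struct. 154 (2015) 59–71; arXiv:2101.00949.

[5] M. Krack, T. Weidemann, J. Gross, Extended Period Motion Concept and Single Nonlinear Mode Theory: An overview, arXiv:2612.31025.

[6] Y. Sun, A. Vizzaccaro, J. Yuan, L. Salles, An extended energy balance method for resonance prediction in forced response of systems with non-conservative nonlinearities using damped nonlinear normal mode, Nonlinear Dyn. 103 (2021) 3315–3333.

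[7] J. H. Porter, M. R. W. Brake, Efficient model reduction and prediction of superharmonic resonances in frictional and hysteretic systems, arXiv:2405.15918.

[8] M. Volvert, G. Kerschen, Phase resonance nonlinear modes of mechanical systems, J. Sound Vib. 511 (2021) 116355.

[9] M. Cenedese, G. Haller, How do conservative backbone curves perturb into forced responses? A Melnikov function analysis, Proc. R. Soc. A 476 (2020) 20190494.

[10] T. Breunung, G. Haller, When does a periodic response exist in a periodically forced multi-degree-of-freedom mechanical system?, Nonlinear Dyn. 98 (2019) 1761–1780.

[11] J. C. Alexander, J. A. Yorke, Global bifurcations of periodic orbits, Amer. J. Math. 100 (1978) 263–292.

[12] P. Krejčí, Hysteresis, Convexity and Dissipation in Hyperbolic Equations, Gakkōtosho, Tokyo, 1996.

[13] A. Granas, The Leray–Schauder index and the fixed point theory for arbitrary ANRs, Bull. Soc. Math. France 100 (1972) 209–228.

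[14] A. Weinstein, Normal modes for nonlinear Hamiltonian systems, Invent. Math. 20 (1973) 47–57.

[15] P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. 7 (1971) 487–513.

[16] P. Henrici, Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices, Numer. Math. 4 (1962) 24–40.

[17] A. H. Nayfeh, D. T. Mook, Nonlinear Oscillations, Wiley, New York, 1979.
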